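\documentclass[10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{stmaryrd}
\usepackage{hyperref}
\usepackage[left=3.5cm, right=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture}{Strong Hilbert basis conjecture}

\providecommand{\NN}{\mathbb{N}}
\providecommand{\RR}{\mathbb{R}}
\providecommand{\ZZ}{\mathbb{Z}}
\providecommand{\HH}{\mathsf{H}}
\providecommand{\Pc}{\mathcal{P}}
\providecommand{\Sc}{\mathcal{S}}
\providecommand{\Uc}{\mathcal{U}}
\providecommand{\hgt}{\operatorname{ht}}
\providecommand{\cone}{\operatorname{cone}}
\providecommand\llb{\llbracket}
\providecommand\rrb{\rrbracket}

\begin{document}
\title{The height of a Hilbert basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 52B20; Secondary: 11B75, 11D04, 90C10}
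\keywords{Hilbert basis, minimal zero-sum sequence, linear Diophantine system, subdeterminant}

\begin{abstract}
Given an integer $m \times n$ matrix $A$ of rank $n$, scale the extreme rays of the cone $Ax \ge 0$ by Cramer's rule. The strong Hilbert basis conjecture of Henk, Kuhlmann and Weismantel asserts that the convex hull of these vectors and of the origin contains the Hilbert basis of the cone. We show that this holds for all matrices of a given format if and only if $n \le 2$ or $m \le n+1$, and that no constant dilation of the convex hull repairs the statement. On the other hand, by applying the pigeonhole principle to the partial sums of a minimal zero-sum sequence, we prove that a dilation depending only on $m-n$ is enough, and that the conjecture is true for network flows with one side constraint.
\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be an integer matrix with $d$ rows and $m$ columns. A non-zero solution $u \in \NN^m$ of $Wu=0$ can be read as a zero-sum sequence over $\ZZ^d$, in which the $e$-th column of $W$ is repeated $u_e$ times. The solution is {\em irreducible}, that is, it is not the sum of two others, exactly when this sequence is {\em minimal}, that is, when no non-empty proper subsequence sums to zero. Irreducible solutions govern the invariants of tori, the equations of toric varieties and the test sets of integer programming, and much work has gone into bounding them.

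One method runs through the subject. The partial sums of a minimal zero-sum sequence are pairwise distinct, whatever the order of its terms. It is therefore enough to find an order which keeps them in a small set, and to count the points of that set. For $d=1$, the sharp bound goes back to Lambert \cite{Lambert}, see also \cite{DGS}. Plagne and Tringali \cite{PT} develop the method systematically: they choose each new term so that it pulls the current sum towards the origin, and they use the Steinitz lemma when $d \ge 2$.

A finer question is where the irreducible solutions lie. The equation $\sum a_ix_i = \sum b_jy_j$, with positive coefficients, has for each pair $(i,j)$ the obvious solution in which $x_i=b_j$, $y_j=a_i$ and the other unknowns vanish. Sissokho \cite{Sisso} proved that every irreducible solution is a convex combination of these and of the origin, as had been conjectured in \cite{HW}. The obvious solutions must not be divided by $\gcd(a_i,b_j)$ here: they are scaled as Cramer's rule gives them.

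Henk, Kuhlmann and Weismantel \cite{HKW} proposed the following extension. Let $A$ be an integer $m \times n$ matrix of rank $n$, and let
$$
C(A) = \{x \in \RR^n : Ax \ge 0\}.
$$
The {\em Hilbert basis} of $C(A)$ consists of the non-zero points of $C(A) \cap \ZZ^n$ which are not the sum of two such points. If $I$ is a set of $n-1$ linearly independent rows of $A$, the signed maximal minors of the submatrix $A_I$ form a non-zero vector $r_I$, defined up to sign, with $A_Ir_I=0$. Each extreme ray of $C(A)$ contains at least one of the vectors $\pm r_I$, and the longest of them is the {\em normalized generator} of the ray. The {\em height} of a point $u$ of $C(A)$ is
$$
\hgt_A(u) = \min \Big\{ \sum_r \lambda_r : u = \sum_r \lambda_r r,\ \lambda_r \ge 0 \Big\},
$$
where $r$ runs over the normalized generators.

\begin{conjecture}[\cite{HKW}]
Every element of the Hilbert basis of $C(A)$ has height at most $1$.
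\end{conjecture}

When the columns of $A$ are a basis of the integer kernel of a matrix $W$ of rank $d$, this is a statement about the irreducible solutions of $d=m-n$ equations. Its interest is that the entries of $Ar_I$ are maximal minors of $A$. Any absolute bound on the height would thus bound irreducible solutions linearly in the largest minor, whatever the dimension. As is stressed in \cite{HKW}, it would do the same for the width of lattice-free pyramids.

The conjecture is known for $m \le n+1$, for $n \le 2$, and when the maximal minors of $A$ lie in $\{0, \pm k, \pm 2k\}$ for some $k$, see \cite{Sisso, HKW}. For two equations, Kuhlmann and Xu \cite{KX} recently obtained a representation of this kind for an extended Gomory group relaxation, together with the sharp bound on the entries of Graver basis elements. In general, the theorem of \cite{EW, LTZ} on primitive generators gives, for an element $u$ of the Hilbert basis and $n \ge 2$,
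\begin{equation}
\label{classical}
\hgt_A(u) \le n-1.
\end{equation}
Related statements are known to fail when the rays are scaled less generously, see \cite[Example 4.7]{Stu}, \cite{TT} and the appendix of \cite{HKW}. We know of no earlier counterexample for the normalized generators.

The purpose of this paper is to settle the conjecture. We determine the formats $(n,m)$ in which it holds, as well as the families of formats in which it holds up to a constant factor.

\section{New results}

For $m \ge n \ge 1$, we denote by $\HH(n,m)$ the supremum of the heights of the Hilbert basis elements of $C(A)$, as $A$ runs over the integer $m \times n$ matrices of rank $n$. The conjecture says that $\HH(n,m)=1$. Our first result shows that it is false, and that the height is not even bounded.

\begin{theorem}
\label{th:lower}
Let $k \ge 2$ be an integer and $s = 2^{k-1}-1$. For every integer $q \ge 2s$, there is an integer $(k+3s) \times (k+s)$ matrix $A$ of rank $k+s$ such that the Hilbert basis of $C(A)$ has an element of height at least
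$$
k - \frac{2s(k+1)}{q+2}.
$$
In particular, $\HH(k+s,k+3s) \ge k$.
\end{theorem}

The case $k=2$, $q=4$ of the construction is already a counterexample, and it can be checked by hand. We have
$$
A = \begin{pmatrix} 1&0&0\\ 0&1&0\\ 1&1&1\\ 4&0&-1\\ 0&4&-1 \end{pmatrix}, \qquad u = (1,1,1),
$$
and the normalized generators are $(1,0,0)$, $(0,1,0)$, $(1,0,-1)$, $(0,1,-1)$ and $(4,4,16)$. The linear form with coefficients $(17,17,-7)$ is at most $24$ on each of them, and it is $27$ at $u$. Hence $\hgt_A(u) \ge 9/8$. The vector $Au=(1,1,3,3,3)$ lists the multiplicities in the minimal zero-sum sequence
$$
(-5,-1) \cdot (-1,-5) \cdot (1,1)^3 \cdot (1,0)^3 \cdot (0,1)^3
$$
over $\ZZ^2$, where exponents denote repetitions.

As $q$ grows, the heights obtained for $k=2$ tend to $2$, which is the bound \eqref{classical}. In dimension three, the normalization therefore gains nothing in the worst case, and the formats treated in \cite{Sisso, HKW} turn out to be the only ones in which the conjecture holds.

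\begin{corollary}
\label{cor:format}
One has
\begin{enumerate}[label={\rm (\roman{*})}]
\item $\HH(n,m)=1$ if $n \le 2$ or $m \le n+1$,
\item $\HH(n,m) \ge 2$ if $n \ge 3$ and $m \ge n+2$, with equality if $n=3$.
\end{enumerate}
\end{corollary}

It is then natural to ask what survives of Sissokho's theorem for several equations. Our second result says that it remains true up to a factor which does not depend on the number of unknowns.

\begin{theorem}
\label{th:upper}
For all integers $n \ge 1$ and $d \ge 0$, one has
$$
\HH(n,n+d) \le (d+1)\big(2\sqrt{e}\big)^d.
$$
\end{theorem}

The proof follows the principle of \cite{PT} recalled above. A single ordering does not seem to suffice, because the set which confines its partial sums is not controlled by the extreme rays alone. We use instead a whole family of partial orderings, each of which advances along extreme rays only, and we apply the pigeonhole principle to the family.

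The two theorems together give the following dichotomy.

\begin{corollary}
\label{cor:dichotomy}
The function $\HH$ is bounded on a set of formats $(n,m)$ if and only if $\min(n,m-n)$ is bounded on this set. More precisely, if $d=m-n \ge 1$ and $n \ge 2$, then
$$
\lfloor \log_2 \min(n,d) \rfloor \le \HH(n,m) \le \min \Big( n-1, (d+1)\big(2\sqrt{e}\big)^d \Big).
$$
\end{corollary}

Our last theorem gives a class of systems, with arbitrarily many equations, for which the conjecture holds as it stands. A {\em circulation} on a directed graph is a real function on its arcs for which inflow equals outflow at each vertex. Loops and parallel arcs are allowed.

\begin{theorem}
\label{th:network}
Let $\Gamma$ be a directed graph with $m$ arcs, and let $w \in \ZZ^m$. Let $A$ be an integer $m \times n$ matrix of rank $n$ whose columns span the space of circulations $z$ with $w \cdot z=0$. Then every element of the Hilbert basis of $C(A)$ has height at most $1$.
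\end{theorem}

Sissokho's theorem is the case where $\Gamma$ has one vertex. Lambert's bound extends in the same way. We call {\em balanced} an integer circulation $z$ with $w \cdot z=0$. The weight of a cycle of the underlying undirected graph is the sum of the weights $w_e$ of its arcs, signed according to the direction in which they are traversed.

\begin{corollary}
\label{cor:graver}
Let $M \ge 1$ bound the absolute values of the weights of the cycles of $\Gamma$. Let $z$ be a balanced circulation which is not the sum of two non-zero balanced circulations lying in a common closed orthant. Then $|z_e| \le M$ for every arc $e$.
\end{corollary}

Two loops of weights $M$ and $-1$ show that this is sharp.

We leave two questions open. One is the true growth of the height, for the bounds of Corollary \ref{cor:dichotomy} are far apart. The other is the {\em weak} Hilbert basis conjecture of \cite{HKW}, which involves all the minors of $A$ and not only those attached to extreme rays. Theorem \ref{th:network} implies it for the systems considered there, but we neither prove nor disprove it in general.

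The paper is organized as follows. Section \ref{sec:prelim} collects some general lemmas. Theorem \ref{th:lower} is proved in Section \ref{sec:lower} and Theorem \ref{th:upper} in Section \ref{sec:upper}. Section \ref{sec:network} contains the proofs of Theorem \ref{th:network} and of the three corollaries.

\section{Preliminary lemmas}
\label{sec:prelim}

We write $\llb a,b \rrb$ for the set of integers between $a$ and $b$. It is often convenient to transport $C(A)$ into $\RR^m$ by the map $x \mapsto Ax$, and we keep the notation $\hgt_A$ there. The Hilbert basis becomes the set of irreducible elements of the monoid $A\ZZ^n \cap \NN^m$, which we call its {\em atoms}. By Laplace's expansion, the $e$-th entry of $Ar_I$ is, up to a sign independent of $e$, the determinant of the rows of $A_I$ followed by the $e$-th row of $A$. Those of the vectors $\pm Ar_I$ which are non-negative will be called the {\em Cramer vectors} of $A$. They depend only on the lattice $A\ZZ^n$.

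A Cramer vector lies between the origin and a normalized generator, and so does the primitive lattice vector of an extreme ray. Both kinds of vectors therefore have height at most $1$. We also note that the height is positively homogeneous and subadditive.

\begin{lemma}
\label{lem:monotone}
One has $\HH(n,m) \le \HH(n,m+1)$ and $\HH(n,m) \le \HH(n+1,m+1)$.
\end{lemma}

\begin{proof}
Repeating a row of $A$ changes neither the cone nor the vectors $r_I$, which gives the first inequality. For the second, let $A'$ be the block diagonal matrix with blocks $A$ and $(1)$, so that $C(A)$ is a face of $C(A')$. A set of $n$ independent rows of $A'$ vanishing on a ray of this face must contain the new row. Hence the face has the same normalized generators for $A$ and for $A'$. Its Hilbert basis is part of that of $C(A')$, and its points can only be represented by its own rays.
\end{proof}

We say that $A$ is {\em saturated} if $A\ZZ^n = A\RR^n \cap \ZZ^m$. The next lemma, which is in substance in \cite{HKW}, reduces upper bounds to this case. It is a first use of partial sums.

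\begin{lemma}
\label{lem:saturated}
Let $\bar A$ be a saturated matrix with the same format and the same real column space as $A$. If the atoms for $\bar A$ have height at most $h$, then so do the atoms for $A$.
\end{lemma}

\begin{proof}
Write $A = \bar A T$, and let $g = |\det T|$ be the index of $A\ZZ^n$ in $\bar A\ZZ^n$. The Cramer vectors of $A$ are those of $\bar A$ multiplied by $g$, whence $\hgt_A = \hgt_{\bar A}/g$. Decompose an atom $u$ for $A$ as a sum $u_1+\cdots+u_t$ of atoms for $\bar A$. Since $u$ is irreducible, the $t$ partial sums $u_1+\cdots+u_i$ are pairwise incongruent modulo $A\ZZ^n$. Thus $t \le g$ and $\hgt_A(u) \le th/g \le h$.
\end{proof}

\begin{lemma}
\label{lem:dual}
Let $A$ be saturated and $d=m-n$. There is an integer $d \times m$ matrix $W$, whose integer kernel is $A\ZZ^n$, with the following property. If $B$ is a set of $d+1$ columns of $W$ of rank $d$, and if the vector supported on $B$ with entries $|\det W_{B \setminus \{e\}}|$, for $e \in B$, lies in the kernel of $W$, then it is a Cramer vector of $A$.
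\end{lemma}

\begin{proof}
Complete $A$ by $d$ columns to a matrix of $\mathrm{GL}_m(\ZZ)$, and let $W$ consist of the last $d$ rows of the inverse. By Jacobi's identity, each maximal minor of $A$ equals the complementary maximal minor of $W$, up to sign. If $I$ is the complement of $B$, then $Ar_I$ is a vector of the kernel which is supported on $B$, and whose entries have the stated absolute values. Since the kernel vectors supported on $B$ form a line, the result follows.
\end{proof}

We end with the inequality behind Sissokho's theorem \cite{Sisso}. Its proof is the model for Subsection \ref{sub:count}.

\begin{lemma}
\label{lem:pq}
Let $a_1,\dots,a_p,-b_1,\dots,-b_q$ be a minimal zero-sum sequence of integers, with all $a_i$ and $b_j$ positive, and let $S=a_1+\cdots+a_p$. Then $pq \le S$.
\end{lemma}

\begin{proof}
Put $\alpha_i=a_1+\cdots+a_i$ for $0 \le i<p$ and $\beta_j=b_1+\cdots+b_j$ for $0 \le j<q$. We claim that the $pq$ integers $\alpha_i-\beta_j$ are distinct modulo $S$. Suppose that $\alpha_i-\alpha_{i'} \equiv \beta_j-\beta_{j'}$. The common residue in $\llb 0,S-1 \rrb$ is the sum of a proper cyclic interval of the $a$'s, which is empty only if $i=i'$. It is also the sum of a proper cyclic interval of the $b$'s, which is empty only if $j=j'$. By minimality, both intervals are empty.
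\end{proof}

\section{Proof of Theorem \ref{th:lower}}
\label{sec:lower}

Let $\Sc$ be the set of non-empty subsets of $\llb 1,k-1 \rrb$, so that $|\Sc|=s$, and write $S^c$ for the complement of $S$ in $\llb 1,k \rrb$. Every partition of $\llb 1,k \rrb$ into two non-empty parts is of the form $\{S,S^c\}$ with $S \in \Sc$.

We use $n=k+s$ variables, namely $y_1,\dots,y_k$ and one variable $z_S$ for each $S \in \Sc$. We put $y(S)=\sum_{i \in S}y_i$ and $Y=y_1+\cdots+y_k$. Let $A$ be the matrix of the $k+3s$ inequalities
\begin{gather}
y_i \ge 0 \qquad (1 \le i \le k), \label{ineq:y}\\
z_S+Y \ge 0, \qquad q\,y(S)-z_S \ge 0, \qquad q\,y(S^c)-z_S \ge 0 \qquad (S \in \Sc). \label{ineq:z}
\end{gather}
It has rank $n$, and $Y>0$ at every non-zero point of $C(A)$. Let $u$ be the point of $C(A)$ all of whose coordinates are equal to $1$.

\begin{lemma}
\label{lem:irreducible}
The point $u$ belongs to the Hilbert basis of $C(A)$.
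\end{lemma}

\begin{proof}
Suppose that $u$ is the sum of two non-zero integer points of $C(A)$. Their $y$-parts are the indicator vectors of two complementary non-empty sets, say $S$ and $S^c$ with $S \in \Sc$. One of the two points satisfies $y(S^c)=0$ and the other $y(S)=0$. By \eqref{ineq:z}, both have $z_S \le 0$. This is impossible, since $u$ has $z_S=1$.
\end{proof}

The point of the construction is that the rays with large minors all lie far out in the $z$-directions.

\begin{lemma}
\label{lem:rays}
Every normalized generator of $C(A)$ is of one of the following two kinds:
\begin{enumerate}[label={\rm (\roman{*})}]
\item\label{far} it satisfies $z_S=qY/2$ for some $S \in \Sc$,
\item\label{near} its $y$-part is a unit vector, and each $z_S$ is $0$ or $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a non-zero point of an extreme ray. If, for some $S$, the last two inequalities of \eqref{ineq:z} are both tight, then $y(S)=y(S^c)=Y/2$ and we are in case \ref{far}.

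Assume that this happens for no $S$. The first inequality of \eqref{ineq:z} cannot be tight together with another one, because $-Y<0$ while $y(S),y(S^c) \ge 0$. Hence at most one inequality is tight for each $S$. Moreover, at most $k-1$ of the inequalities \eqref{ineq:y} are tight. An extreme ray requires $n-1=(k-1)+s$ tight inequalities, so both counts are attained. It follows that a single coordinate $y_i$ is non-zero, and that each $z_S$ equals either $-Y$ or $q\min(y(S),y(S^c))=0$.

In particular, only one set $I$ of $n-1$ rows vanishes on the ray. After deleting the column of $y_i$, the matrix $A_I$ is triangular, up to the order of its rows, with diagonal entries $\pm1$. The normalized generator therefore has $y_i=1$, and we are in case \ref{near}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $\varepsilon=2/(q-2s+2)$, and consider the linear form
$$
f = Y-\varepsilon \sum_{S \in \Sc} z_S.
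$$
At a generator of kind \ref{far}, one of the $z_S$ equals $qY/2$ and the others are at least $-Y$. Their sum is at least $(q/2-s+1)Y=Y/\varepsilon$, whence $f \le 0$, however long the generator may be. At a generator of kind \ref{near}, we have $f \le 1+\varepsilon s$. Since $f(u)=k-\varepsilon s$, we obtain
$$
\hgt_A(u) \ge \frac{k-\varepsilon s}{1+\varepsilon s} = k-\frac{2s(k+1)}{q+2}.
$$
We conclude by Lemma \ref{lem:irreducible}, and the last assertion follows on letting $q$ tend to infinity.
\end{proof}

\section{Proof of Theorem \ref{th:upper}}
\label{sec:upper}

In the first three subsections, we fix $d \ge 1$ and a minimal zero-sum sequence $x_1,\dots,x_N$ over $\ZZ^d$ whose terms span $\RR^d$. None of its terms is zero.

For $B \subseteq \llb 1,N \rrb$, we let $\cone(B)$ be the closed convex cone generated by the $x_j$ with $j \in B$. If $J$ has $d$ elements, we put $\Delta_J=|\det(x_j)_{j \in J}|$, and we call $J$ a {\em basis} if $\Delta_J \ne 0$. If $B$ has $d+1$ elements, we let $c^B \in \NN^N$ be the vector supported on $B$ with $c^B_j=\Delta_{B \setminus \{j\}}$ for $j \in B$. We say that $B$ is {\em positive} if
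$$
c^B \ne 0 \qquad \text{and} \qquad \sum_j c^B_j x_j=0.
$$
By Cramer's rule, if $J$ is a basis and $j \notin J$, then $J \cup \{j\}$ is positive exactly when $-x_j \in \cone(J)$. We denote by $\Pc$ the family of positive sets, and we put
$$
Z=\sum_{|J|=d}\Delta_J.
$$
Finally, a {\em wall} is a linear hyperplane spanned by some of the $x_j$; for $d=1$, the only wall is $\{0\}$.

Subsection \ref{sub:identity} writes the all-ones vector as a sum of vectors $c^B$, divided by an integer $V$. Subsection \ref{sub:count} bounds the number of terms by $(d+1)Z$, and this is the only place where minimality matters. Subsection \ref{sub:volumes} compares $Z$ with $V$, and Subsection \ref{sub:end} concludes.

\subsection{A decomposition of the sequence}
\label{sub:identity}

For $\omega \in \RR^d$ lying on no wall, let
$$
V(\omega)=\sum_{J \text{ basis},\ \omega \in \cone(J)} \Delta_J.
$$
The following fact is classical. It is the Gale dual of the statement that all regular triangulations of a polytope have the same total volume.

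\begin{lemma}
\label{lem:constant}
The number $V=V(\omega)$ is positive and does not depend on $\omega$.
\end{lemma}

\begin{proof}
Let $\omega$ cross a wall $H$ at a point $p$ which lies on no other wall. The bases which enter or leave the sum are the sets $F \cup \{j\}$, where $F$ indexes $d-1$ independent terms lying in $H$ with $p \in \cone(F)$, and where $x_j \notin H$. Such a basis enters or leaves according to the side of $H$ on which $x_j$ lies. For each $F$, the change is thus $\pm\sum_j \det(x_F,x_j)$, which vanishes because $\sum_j x_j=0$. Hence $V$ is constant. It is positive because a zero-sum sequence which spans $\RR^d$ also generates it as a cone.
\end{proof}

\begin{lemma}
\label{lem:identity}
There is a subfamily $\Uc$ of $\Pc$ such that $\sum_{B \in \Uc} c^B=(V,\dots,V)$.
\end{lemma}

\begin{proof}
Fix $\delta$ on no wall, and let $\Uc$ consist of the positive sets $B$ with $\delta \in \cone(B)$. Fix an index $j$. For $t$ large, the point $\omega=\delta-tx_j$ lies on no wall, and the set of bases $J$ with $\omega \in \cone(J)$ does not depend on $t$. None of these bases contains $j$, since the coefficient of $x_j$ would be negative.

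Let $J$ be a basis not containing $j$, and let $B=J \cup \{j\}$. If $\delta-tx_j \in \cone(J)$ for all large $t$, then $-x_j \in \cone(J)$ and $\delta \in \cone(B)$, so that $B \in \Uc$. Conversely, suppose that $B \in \Uc$. Adding multiples of $c^B$ to a non-negative representation of $\delta$, we can give the coefficient of $x_j$ any large value $t$, whence $\delta-tx_j \in \cone(J)$. The $j$-th entry of $\sum_{B \in \Uc}c^B$ is therefore $V(\omega)=V$.
\end{proof}

\subsection{Counting partial sums}
\label{sub:count}

In the next proof we consume $d+1$ terms at a time, at rates which keep the partial sum constant, and we replace a term as soon as it is used up. To make sure that no term is used twice, each replacement is taken in the colour class of the term it replaces. Exchanges of this kind are familiar from B\'ar\'any's colourful Carath\'eodory theorem \cite{Barany}.

\begin{lemma}
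\label{lem:count}
One has $|\Pc| \le (d+1)Z$.
\end{lemma}

\begin{proof}
Colour the indices $1,\dots,N$ with $d+1$ colours, and call a set {\em rainbow} if its elements have distinct colours. We shall prove that
\begin{equation}
\label{rainbow}
|\{B \in \Pc : B \text{ is rainbow}\}| \le \sum_{J \text{ rainbow},\ |J|=d} \Delta_J.
\end{equation}
In a uniformly random colouring, a set of $d+1$ indices is rainbow with probability $(d+1)!/(d+1)^{d+1}$, and a set of $d$ indices with probability $(d+1)!/(d+1)^{d}$. The lemma thus follows from \eqref{rainbow} on taking expectations.

Choose $\delta \in \RR^d$ outside all the translates of the walls by vectors of $\ZZ^d$. It will be taken small below. This choice has the following effect:
\begin{equation}
\label{generic}
\text{if } \sum_j \theta_jx_j \in \delta+\ZZ^d, \text{ then the } x_j \text{ with } \theta_j \notin \ZZ \text{ span } \RR^d.
\end{equation}

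\smallskip
{\em Segments and nodes.} A {\em segment} is a rainbow set $B \in \Pc$, together with a non-empty set of the form
$$
\Big\{ \theta \in [0,1]^B : \sum_{j \in B}\theta_jx_j=\delta+v \Big\}, \qquad v \in \ZZ^d.
$$
This set is a line segment parallel to $c^B$, and we orient it by $c^B$. At its initial point, some coordinate $j$ with $c^B_j>0$ equals $0$. At its terminal point, some such coordinate equals $1$. In both cases, by \eqref{generic}, the $d$ other coordinates lie in $(0,1)$ and are indexed by a basis.

A {\em node} is a pair $(J,\theta)$, where $J$ is a rainbow basis and $\theta \in (0,1)^J$ satisfies $\sum_{j \in J}\theta_jx_j \in \delta+\ZZ^d$. By \eqref{generic}, each rainbow basis $J$ carries exactly $\Delta_J$ nodes. The right-hand side of \eqref{rainbow} is thus the number of nodes.

Given a node $(J,\theta)$, let $j_1<\cdots<j_t$ be the indices $j$, of the colour missing from $J$, for which $-x_j \in \cone(J)$. For each $i$, extending $\theta$ by $\theta_{j_i}=0$ gives the initial point of a segment on $J \cup \{j_i\}$, and extending it by $\theta_{j_i}=1$ gives the terminal point of such a segment. Every endpoint of every segment arises exactly once in this way. For $i<t$, we {\em link} the segment which ends with $\theta_{j_i}=1$ to the segment which starts with $\theta_{j_{i+1}}=0$.

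Each segment then has at most one successor and at most one predecessor. A link replaces one index by a larger one, so that there is no cycle, and the segments are partitioned into chains. A chain can only begin at a node, with the index $j_1$ of that node. Hence there are at most as many chains as nodes.

\smallskip
{\em Partial sums along a chain.} As we run through a chain, we define $\lambda \in [0,1]^N$ as follows. We put $\lambda_j=\theta_j$ if $j$ belongs to the current set $B$, $\lambda_j=1$ if $j$ has already left it, and $\lambda_j=0$ otherwise. An index which has left never comes back, because the index of each colour can only increase. Therefore $\lambda$ varies continuously, each of its coordinates is non-decreasing, and $\sum_j\lambda_jx_j$ is constant.

\smallskip
{\em Marked segments.} Fix $\eta>0$ with $2(d+1)\eta\max_j\|x_j\|_\infty<1$. For each rainbow $B \in \Pc$, there is a unique solution $\theta \in \RR^B$ of $\sum\theta_jx_j=\delta$ whose coordinates are non-negative on the support of $c^B$, at least one of them being zero. We take $\delta$ so small that $\|\theta\|_\infty<\eta$ for every $B$. Adding $1$ to the negative coordinates of $\theta$, we obtain the initial point of a segment on $B$, and we {\em mark} this segment. Its initial point is within $\eta$ of a vertex of the cube $[0,1]^B$, and this vertex vanishes on the support of $c^B$. The left-hand side of \eqref{rainbow} is the number of marked segments.

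It remains to show that a chain contains at most one marked segment. Suppose that it contains two, on the sets $B$ and $B'$ in this order. Let $\lambda \le \lambda'$ be the vectors attached to their initial points, and let $\epsilon \le \epsilon'$ be the nearest points of $\{0,1\}^N$. Each rounding changes at most $d+1$ coordinates, by less than $\eta$, and $\sum\lambda_jx_j=\sum\lambda'_jx_j$. The integer vector $\sum(\epsilon'_j-\epsilon_j)x_j$ thus has norm less than $1$, and so it is zero.

Along the first marked segment, some coordinate $j$ in the support of $c^B$ reaches $1$, whence $\epsilon_j=0$ and $\epsilon'_j=1$. On the other hand, $\epsilon'$ vanishes on the support of $c^{B'}$. We have found a non-empty proper zero-sum subsequence, a contradiction. This proves \eqref{rainbow}.
\end{proof}

\subsection{Comparison of two volumes}
\label{sub:volumes}

\begin{lemma}
\label{lem:volumes}
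One has $Z \le \big(2\sqrt e\big)^d\, V$.
\end{lemma}

\begin{proof}
Integrality plays no role here, and the ratio $Z/V$ is unchanged by an invertible linear map. We use the position of Lewis \cite{Lewis}. Let $|\cdot|$ be the Euclidean norm, and apply a map $T \in \mathrm{SL}_d(\RR)$ minimizing $\sum_j|Tx_j|$; one exists since the $x_j$ span $\RR^d$. Stationarity shows that $\sum_j x_jx_j^{\mathsf T}/|x_j|$ is then a multiple of the identity. After a dilation, and writing $x_j=\rho_j\xi_j$ with $\rho_j>0$ and $|\xi_j|=1$, we have
$$
\sum_j\rho_j\,\xi_j\xi_j^{\mathsf T}=\mathrm{Id}, \qquad \sum_j\rho_j=d, \qquad \sum_j\rho_j\xi_j=0.
$$
For $|J|=d$, put $D_J=|\det(\xi_j)_{j \in J}|$ and $\rho_J=\prod_{j \in J}\rho_j$, so that $\Delta_J=\rho_JD_J$. By the Cauchy--Binet formula, $\mu(J)=\rho_JD_J^2$ is a probability measure on the bases. The Cauchy--Schwarz inequality gives
\begin{equation}
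\label{Zbound}
Z \le \Big(\sum_J\rho_JD_J^2\Big)^{1/2}\Big(\sum_J\rho_J\Big)^{1/2} \le \Big(\frac{d^d}{d!}\Big)^{1/2} \le e^{d/2}.
\end{equation}

The measure $\mu$ is determinantal, see \cite{Lyons}. In particular, two distinct indices $i$ and $j$ both belong to $J$ with probability $\rho_i\rho_j(1-\langle\xi_i,\xi_j\rangle^2)$. This expression vanishes for $i=j$, and therefore
\begin{equation}
\label{negative}
\mathbb E_\mu \sum_{\substack{i,j \in J\\ i \ne j}}\langle\xi_i,\xi_j\rangle
=\sum_{i,j}\rho_i\rho_j\big(\langle\xi_i,\xi_j\rangle-\langle\xi_i,\xi_j\rangle^3\big)
=\Big|\sum_j\rho_j\xi_j\Big|^2-\Big|\sum_j\rho_j\xi_j^{\otimes3}\Big|^2 \le 0.
\end{equation}

Now let $\omega$ be a standard Gaussian vector, and let the $t_j$ be the absolute values of independent standard Gaussian variables. For a basis $J$, the change of variables $\omega=\sum_{j \in J}t_j\xi_j$ gives
$$
\mathbb P\big(\omega \in \cone(J)\big)=2^{-d}D_J\ \mathbb E_t\exp\Big(-\frac12\sum_{\substack{i,j \in J\\ i \ne j}}t_it_j\langle\xi_i,\xi_j\rangle\Big).
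$$
We multiply by $\Delta_J$ and sum over $J$. By Lemma \ref{lem:constant}, the left-hand side becomes $V$. Since $\mathbb E\,t_it_j=2/\pi$ for $i \ne j$, Jensen's inequality and \eqref{negative} yield
$$
V=2^{-d}\ \mathbb E_\mu\mathbb E_t\exp\Big(-\frac12\sum_{\substack{i,j \in J\\ i \ne j}}t_it_j\langle\xi_i,\xi_j\rangle\Big) \ge 2^{-d}.
$$
Together with \eqref{Zbound}, this proves the lemma.
\end{proof}

\subsection{End of the proof}
\label{sub:end}

\begin{proof}[Proof of Theorem \ref{th:upper}]
By Lemma \ref{lem:saturated}, we may assume that $A$ is saturated. Let $W$ be given by Lemma \ref{lem:dual}, and let $u \in \NN^m$ be an atom. Repeating the $e$-th column of $W$ exactly $u_e$ times, we obtain a minimal zero-sum sequence $x_1,\dots,x_N$. Let $E$ be its linear span and $d'=\dim E \le d$. If $d'=0$, then $u$ is a unit vector, which is primitive on an extreme ray and has height at most $1$.

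Otherwise, we identify $E \cap \ZZ^d$ with $\ZZ^{d'}$ and apply the preceding subsections in dimension $d'$. Let $\pi:\RR^N \to \RR^m$ add up the coordinates which come from the same column. By Lemma \ref{lem:identity},
$$
u=\frac1V\sum_{B \in \Uc}\pi(c^B).
$$
A positive set $B$ never contains two equal terms, for the unique relation on $B$ would then have coefficients of both signs. So $B$ can be regarded as a set of $d'+1$ columns of $W$. Adjoin $d-d'$ further columns so as to reach rank $d$. The vector associated with the enlarged set in Lemma \ref{lem:dual} is $\pi(c^B)$ multiplied by a positive integer, namely the absolute determinant of the new columns in $\ZZ^d/(E \cap \ZZ^d)$. Hence $\hgt_A(\pi(c^B)) \le 1$. Lemmas \ref{lem:count} and \ref{lem:volumes} now give
\[
\hgt_A(u) \le \frac{|\Pc|}{V} \le (d'+1)\frac ZV \le (d+1)\big(2\sqrt e\big)^d. \qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{th:network} and of the corollaries}
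\label{sec:network}

Let $L_0$ be the lattice of integer circulations on $\Gamma$, and let $L$ be the sublattice of balanced ones. By Lemma \ref{lem:saturated}, we may assume that $A\ZZ^n=L$. We write $w(z)=w \cdot z$. If this form is not zero on $L_0$, we divide it by a positive integer so that $w(L_0)=\ZZ$, which does not change $L$. We identify directed paths and cycles with their indicator vectors.

Two distinct directed cycles $\gamma$ and $\gamma'$ will be called {\em adjacent} if every integer circulation supported on their union is an integer combination of $\gamma$ and $\gamma'$. When $w(\gamma)>0>w(\gamma')$, we put
$$
[\gamma,\gamma']=|w(\gamma')|\,\gamma+w(\gamma)\,\gamma' \in L.
$$

\begin{lemma}
\label{lem:adjacent}
If $\gamma$ and $\gamma'$ are adjacent and $w(\gamma)>0>w(\gamma')$, then $[\gamma,\gamma']$ is a Cramer vector of $A$.
\end{lemma}

\begin{proof}
Extend a spanning forest of the union of the two cycles to a spanning forest of $\Gamma$. As $L_0$ has rank $n+1$, there are $n+1$ arcs outside this forest, and two of them lie in the union. Let $I$ be the set of the $n-1$ others. Their fundamental cycles, together with $\gamma$ and $\gamma'$, form a basis of $L_0$.

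For an arc $e$, consider the determinant of the following $n+1$ linear forms on $L_0$: the coordinates indexed by $I$, the coordinate $e$, and $w$. In the above basis, it equals $\gamma_ew(\gamma')-\gamma'_ew(\gamma)$. In a basis made of the columns of $A$ and of a circulation of weight $1$, it equals the determinant of $A_I$ followed by the $e$-th row of $A$. The two values agree up to a sign independent of $e$, and so $[\gamma,\gamma']=\pm Ar_I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:network}]
Let $u$ be an atom. Among the decompositions of $u$ as a sum of directed cycles, we keep those with the largest number of cycles, and among these we choose one for which the sum of the squares of the weights is least. If it has a single cycle, then $u$ is primitive on an extreme ray and we are done.

Otherwise, since $u$ is irreducible, the weights of the cycles form a minimal zero-sum sequence of non-zero integers. Let $\gamma_1,\dots,\gamma_p$ be the cycles of positive weight, let $\gamma'_1,\dots,\gamma'_q$ be those of negative weight, and let $S=\sum_iw(\gamma_i)$. Then
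\begin{equation}
\label{pairs}
u=\frac1S\sum_{i=1}^p\sum_{j=1}^q[\gamma_i,\gamma'_j],
\end{equation}
and $pq \le S$ by Lemma \ref{lem:pq}. It is thus enough to show that each $[\gamma_i,\gamma'_j]$ has height at most $1$. We drop the indices, and put $a=w(\gamma)$ and $b=-w(\gamma')$. If $\gamma$ and $\gamma'$ have no common vertex, they are adjacent and Lemma \ref{lem:adjacent} applies. We now assume that they meet.

Their common vertices occur in the same cyclic order on both. Indeed, suppose that three of them occur in opposite orders. They cut each cycle into three paths, and each path of $\gamma$ can be closed up by one path of $\gamma'$. Thus $\gamma+\gamma'$ is a sum of three non-zero non-negative integer circulations, which contradicts the maximality of the number of cycles.

The common vertices therefore cut $\gamma$ into paths $P_1,\dots,P_t$ and $\gamma'$ into paths $P'_1,\dots,P'_t$, where $P_l$ and $P'_l$ have the same ends. For $\theta \in [0,1]^t$, let
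$$
\Phi(\theta)=\sum_{l=1}^t\big((1-\theta_l)P_l+\theta_lP'_l\big).
$$
The map $\Phi$ is affine. It sends each vertex of the cube to a directed cycle, and two opposite vertices to two cycles with sum $\gamma+\gamma'$. These may replace $\gamma$ and $\gamma'$ in our decomposition, and their weights add up to $a-b$. By the minimality of the sum of squares,
\begin{equation}
\label{gap}
w(\Phi(\theta)) \ge a \quad \text{or} \quad w(\Phi(\theta)) \le -b \qquad \text{for all } \theta \in \{0,1\}^t.
\end{equation}

The point of the cube all of whose coordinates equal $a/(a+b)$ is sent to $[\gamma,\gamma']/(a+b)$. It lies in the section of the cube by the hyperplane $w \circ \Phi=0$, so that it is a convex combination of points where this hyperplane crosses an edge. The ends of such an edge are sent to two cycles $\zeta$ and $\zeta'$, with $w(\zeta) \ge a$ and $w(\zeta') \le -b$ by \eqref{gap}. These cycles differ only in the choice between $P_l$ and $P'_l$ for one index $l$, and hence they are adjacent. The crossing point is sent to $[\zeta,\zeta']/(w(\zeta)-w(\zeta'))$. Consequently, $[\gamma,\gamma']$ is a convex combination of vectors
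$$
\frac{a+b}{w(\zeta)-w(\zeta')}\,[\zeta,\zeta'].
$$
The scalar factors are at most $1$, and Lemma \ref{lem:adjacent} concludes the proof.
\end{proof}

We finish with the three corollaries.

\begin{proof}[Proof of Corollary \ref{cor:format}]
The identity matrix and Lemma \ref{lem:monotone} show that $\HH(n,m) \ge 1$. The case $n=1$ is trivial, and the case $n=2$ follows from \eqref{classical}. If $m \le n+1$, the column space of $A$ is the kernel of one integer linear form, possibly zero, and Theorem \ref{th:network} applies to the graph with one vertex and $m$ loops. This proves (i).

Theorem \ref{th:lower} with $k=2$ gives $\HH(3,5) \ge 2$. Point (ii) follows from Lemma \ref{lem:monotone} and, for the equality when $n=3$, from \eqref{classical}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
The upper bound combines \eqref{classical} and Theorem \ref{th:upper}. For the lower bound, let $k=\lfloor\log_2\min(n,d)\rfloor$, which we may assume to be at least $2$, and let $s=2^{k-1}-1$. Then $k+s \le 2^k \le n$ and $2s \le d$. By Lemma \ref{lem:monotone} and Theorem \ref{th:lower}, we get $\HH(n,m) \ge \HH(k+s,k+3s) \ge k$. The remaining formats, with $n=1$ or $m=n$, are covered by Corollary \ref{cor:format}.
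\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graver}]
Reverse the arcs on which $z$ is negative, and change the signs of their weights. This does not affect $M$, and it turns $z$, if non-zero, into an atom. Dividing $w$ by a positive integer, as we did above, can only decrease the absolute weights of the cycles.

By the proof of Theorem \ref{th:network}, either $z$ is a directed cycle, or it is a convex combination of the origin and of vectors $[\zeta,\zeta']$. In each of these, the two cycles either have no common arc, or differ by the exchange of two internally disjoint paths with the same ends. The non-zero entries of $[\zeta,\zeta']$ are $w(\zeta)$, $|w(\zeta')|$ and, on the common arcs if there are any, $w(\zeta-\zeta')$. In the last case, $\zeta-\zeta'$ is a cycle of the underlying graph. All the entries are therefore at most $M$.
\end{proof}

\begin{thebibliography}{99}

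\bibitem{Barany} I. B\'ar\'any, \emph{A generalization of Carath\'eodory's theorem}, Discrete Math. \textbf{40} (1982), 141--152.

\bibitem{DGS} P. Diaconis, R. L. Graham and B. Sturmfels, \emph{Primitive partition identities}, in: Combinatorics, Paul Erd\H{o}s is eighty, Vol.~2, Bolyai Soc. Math. Stud. 2, Budapest, 1996, 173--192.

\bibitem{EW} G. Ewald and U. Wessels, \emph{On the ampleness of invertible sheaves in complete projective toric varieties}, Results Math. \textbf{19} (1991), 275--278.

\bibitem{HKW} M. Henk, S. Kuhlmann and R. Weismantel, \emph{On lattice width of lattice-free polyhedra and height of Hilbert bases}, SIAM J. Discrete Math. \textbf{36} (2022); arXiv:2110.02893.

\bibitem{HW} M. Henk and R. Weismantel, \emph{On minimal solutions of linear Diophantine equations}, Beitr\"age Algebra Geom. \textbf{41} (2000), 49--55.

\bibitem{KX} S. Kuhlmann and L. Xu, \emph{Sharp proximity bounds for integer programs with few rows}, preprint (2026), arXiv:2611.14052.

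\bibitem{Lambert} J.-L. Lambert, \emph{Une borne pour les g\'en\'erateurs des solutions enti\`eres positives d'une \'equation diophantienne lin\'eaire}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{305} (1987), 39--40.

\bibitem{Lewis} D. R. Lewis, \emph{Finite dimensional subspaces of $L_p$}, Studia Math. \textbf{63} (1978), 207--212.

\bibitem{LTZ} J. Liu, L. E. Trotter, Jr. and G. M. Ziegler, \emph{On the height of the minimal Hilbert basis}, Results Math. \textbf{23} (1993), 374--376.

\bibitem{Lyons} R. Lyons, \emph{Determinantal probability measures}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 167--212.

\bibitem{PT} A. Plagne and S. Tringali, \emph{The Davenport constant of a box}, Acta Arith. \textbf{171} (2015), 197--219.

\bibitem{Sisso} P. A. Sissokho, \emph{Geometry of the minimal solutions of a linear Diophantine equation}, SIAM J. Discrete Math. \textbf{35} (2021), 448--464.

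\bibitem{Stu} B. Sturmfels, \emph{Equations defining toric varieties}, in: Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 437--449.

\bibitem{TT} C. Tatakis and A. Thoma, \emph{On the universal Gr\"obner bases of toric ideals of graphs}, J. Combin. Theory Ser. A \textbf{118} (2011), 1540--1548.

\end{thebibliography}

\end{document}
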